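\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\textbf{Snarks have asymptotic oddness ratio\\ at least seven}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a connected bridgeless cubic graph with oddness $\omega$ has at
least $7\omega-4$ vertices. This raises the lower bound on the asymptotic
oddness ratio of snarks from $35/6$ to $7$; the ratio is known to be at most
$7.5$. For cyclically $6$-connected snarks we improve the lower bound from $7$
to $7.2$.
\end{abstract}

\section{Introduction}

A \emph{snark} is a connected bridgeless cubic graph with no
$3$-edge-colouring. Every $2$-factor of a snark contains an odd circuit, and
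the \emph{oddness} $\omega(G)$ of a bridgeless cubic graph $G$ is the least
number of odd circuits in a $2$-factor of $G$. It is natural to ask how small
the \emph{oddness ratio} $|V(G)|/\omega(G)$ can be.

Lukoťka, Máčajová, Mazák, and Škoviera \cite{LMMS} proved that this ratio
exceeds $5.41$ for all snarks except the Petersen graph. They obtained $5.52$
and $5.83$ for cyclic connectivity at least $3$ and $5$, respectively, and
noted that the girth alone gives $7$ for cyclic connectivity $6$. They also
constructed infinitely many snarks of order $7.5\omega-5$ and conjectured that
no snark is smaller. Candráková and Lukoťka \cite{CL} improved the general
bound to $35/6$, which is the best published value known to us. These proofs
find a $2$-factor with few $5$-circuits and allow all its other circuits to
have length $7$. As $5$-circuits cannot always be avoided, they stay below $7$.
Our main result reaches this value.

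\begin{theorem}\label{thm:main}
Every connected bridgeless cubic graph $G$ has at least $7\omega(G)-4$
vertices.
\end{theorem}

Equality holds for the Petersen graph. Every other snark has at least $12$
vertices, so its oddness ratio is at least $6$. This absolute bound is best
possible, as the Petersen graph with a vertex expanded to a triangle shows. For
cyclic connectivity $6$ we can pass $7$.

\begin{theorem}\label{thm:six}
Every cyclically $6$-connected snark $G$ has at least $7.2\,\omega(G)-2.4$
vertices.
\end{theorem}

Table~\ref{table} compares the asymptotic bounds. We do not prove the
conjecture of \cite{LMMS}; the gap between $7$ and $7.5$ remains open.

\begin{table}[h]
\caption{Bounds on the asymptotic oddness ratio of snarks.}\label{table}
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
connectivity & previous lower bound & new lower bound &
upper bound in \cite{LMMS}\\
\hline\hline
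2 & 5.83 \cite{CL} & 7 & 7.5\\\hline
3 & 5.83 \cite{CL} & 7 & 9\\\hline
4 & 5.83 \cite{CL} & 7 & 13\\\hline
5 & 5.83 \cite{LMMS} & 7 & 25\\\hline
6 & 7 \cite{LMMS} & 7.2 & 99\\\hline
\end{tabular}
\end{center}
\end{table}

The proof of Theorem~\ref{thm:main} combines two estimates. Roughly speaking,
we find a $2$-factor whose $5$-circuits are all compensated for. If it has
$\Gamma$ short odd circuits, then $9\omega\le n+4+2\Gamma$. On the other hand,
these circuits can be used to construct a random $2$-factor with at most
$(n+4-\Gamma)/6$ circuits on average. Eliminating $\Gamma$ gives the theorem.

Several ingredients come from earlier work. The bound $(n+4)/6$, without the
term $\Gamma$, is the counterpart for $2$-factors of the bound of Mömke and
Svensson \cite{MS} on travelling salesman tours. The points of the perfect
matching polytope that we use follow Kaiser, Kráľ, and Norine \cite{KKN}.
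Lemma~\ref{lem:avoid} is a weighted variant of a theorem of Kardoš, Máčajová,
and Zerafa \cite{KMZ}, and its proof follows their use of a reduction of
Voorhoeve \cite{V}. Charging a $5$-circuit in a fragment of the Petersen graph
to a neighbouring circuit is an idea of \cite{CL}.

\section{Marked graphs}

All graphs are connected and may have parallel edges. If $M$ is a perfect
matching of a cubic graph, then $F$ denotes the complementary $2$-factor and
$c(F)$ the number of its circuits. The edges leaving a vertex set or a subgraph
$X$ are its \emph{ports}; they form the cut $\delta(X)$. A cubic graph is
\emph{basic} if it is $3$-edge-connected and each of its $3$-cuts consists of
the edges at one vertex. Apart from $K_4$ and the graph $\Theta$ formed by
three parallel edges, basic graphs are simple and triangle-free. We write $P_3$
for the Petersen graph minus a vertex.

For the sake of induction we prove a more general statement, in which edges are
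regarded as arcs. A \emph{marked graph} is a bridgeless cubic graph $H$ with
$n$ vertices, together with $p$ \emph{plugs} and $\ell$ \emph{links}. A plug is
a short interval inside an edge. A link is a set of three interior points of
edges, not necessarily close to each other. Plugs and links are pairwise
disjoint and are called \emph{decorations}. A \emph{mark} is a plug or a single
point of a link. We also admit a circle without vertices as $H$. The
\emph{size} of $H$ is
$$\|H\|=n+10p+8\ell .$$

In a \emph{colouring} of $H$, each edge either has colour $1$ throughout or is
divided by finitely many \emph{switches} into segments coloured alternately $2$
and $3$, and three different colours meet at each vertex. Switches avoid the
points of links and the ends of plugs. The edges of colour $1$ form a perfect
matching $M$, and the number of switches on a circuit of $F$ has the parity of
its length. The \emph{cost} of a colouring is the number of switches, plus $2$
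for each plug whose ends have the same colour, plus $2$ for each \emph{rainbow}
link, that is, a link whose points have three different colours. Let
$\kappa(H)$ be the minimum cost. If $H$ has no marks, then
$\kappa(H)=\omega(H)$. Hence Theorem~\ref{thm:main} is a special case of the
following.

\begin{theorem}\label{thm:marked}
Every marked graph $H$ satisfies $7\kappa(H)\le\|H\|+4$.
\end{theorem}

Deleting a decoration lowers $\kappa$ by at most $2$. If a switch lies next to
a point of a link, then moving it across that point changes the colour of this
point only, so in one of the two positions the link is not rainbow. We say that
the switch \emph{spoils} the link.

Given $M$, let $p_M$ and $p_F$ be the numbers of plugs on $M$ and $F$. Put a
switch in every plug on $F$, spoil every link that meets $F$, and correct the
parity of each circuit by at most one more switch. This shows that
\begin{equation}\label{eq:cost}
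\kappa(H)\le c(F)+\ell+p_F+2p_M .
\end{equation}
For a circle we may take $F=H$, and no link is rainbow, so
$\kappa\le2\lceil p/2\rceil$. For $\Theta$ we may assume $p_M\le p/3$ in
(\ref{eq:cost}), and $\kappa=0$ if there are no marks. Both cases satisfy
Theorem~\ref{thm:marked}. \emph{Until the end of Section~\ref{sec:lower}, $H$
is a counterexample with the fewest vertices}; thus $n\ge4$.

\medskip
We decompose $H$ into basic graphs, called \emph{pieces}, in rounds. In each
round take an inclusion-minimal set $X$ with two ports in the current graph.
Join these ports into a new edge $g$, obtaining a $3$-edge-connected cubic
graph $\bar X$ on $X$, and fix an end $y$ of $g$. While $\bar X$ is not basic,
take a minimal set $Y\not\ni y$ with three ports and $|Y|>1$. Contracting the
complement of $Y$ to a \emph{root vertex} gives a piece; record it and contract
$Y$ in $\bar X$. When $\bar X$ has become basic, record it as a piece with
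\emph{root edge} $g$. Then delete $X$ from the current graph and merge its two
ports into one edge. In the last round the current graph is $3$-edge-connected.
We cut any edge, treat its halves as the ports of the whole vertex set, and
proceed in the same way, leaving a circle.

The reverse operations are the usual $2$-sums and $3$-sums, and they preserve
$2$-edge-connectivity. A contracted vertex or a merged edge \emph{hides} the
pieces and marks absorbed in it, and every edge hides its own marks. The root
edge of a piece, and the edges at a root vertex, hide nothing in that piece. A
subgraph of a piece is \emph{genuine} if it contains no root, no contracted
vertex, and no edge hiding a piece. A genuine subgraph is a subgraph of $H$.

If $2$-factors of the pieces agree at every sum, they combine into a $2$-factor
$F$ of $H$, which we call \emph{assembled}. Let $\Gamma(F)$ be the total number
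of $5$-circuits and $7$-circuits in these $2$-factors of the pieces.

\section{Reduction lemmas}

By minimality, there is no marked graph $H'$ with fewer vertices such that
\begin{equation}\label{eq:red}
7\bigl(\kappa(H)-\kappa(H')\bigr)\le\|H\|-\|H'\| .
\end{equation}
The next lemma will show that our reduced graphs are connected and bridgeless.
It suffices to check this in a piece, since the rest of $H$ is restored by
sums.

\begin{lemma}\label{lem:conn}
Delete a set $X$ of at least two vertices from a basic graph $B$, and join its
ports into two pairs, or three pairs, or one pair and a triple attached to a
new vertex. (An edge inside $X$ may be retained, and then counts as a port at
both ends.) The result is $2$-edge-connected unless two paired ports are the
same edge or lead to the same vertex outside $X$.
\end{lemma}

\begin{proof}
Represent each pair by a vertex of degree $2$, and call the new vertices nodes.
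Suppose that the resulting vertices are split into two nonempty classes with at
most one edge between them. One class contains at most one node, and no node of
degree $3$. Let $A$ be the set of its vertices that belong to $B-X$. If the
class has no node, then $|\delta_B(A)|\le1$, which is impossible. So it has one
node, with ports $e$ and $f$, and $\delta_B(A)$ contains at most one edge other
than these. If $A=\emptyset$, then $e=f$, as otherwise both edges would join
the two classes. If $A\ne\emptyset$, then $\delta_B(A)$ is a $3$-cut containing
$e$ and $f$, so $A$ is a single vertex.
\end{proof}

To \emph{halve} an even circuit $Z=z_1z_2\ldots z_{2k}$, delete its vertices
and join the ports at $z_{2i-1}$ and $z_{2i}$ for each $i$. The edges
$z_{2i-1}z_{2i}$ are \emph{paired} and the other edges of $Z$ are
\emph{dropped}. By Lemma~\ref{lem:conn}, halving a $4$-circuit or a $6$-circuit
of a basic graph leaves it $2$-edge-connected.

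Suppose that a colouring of the halved graph has colour $\alpha_i$ at the
$i$-th junction. If some colour is missing among the $\alpha_i$, give it to all
dropped edges. The colouring then extends to $Z$ without switches. Otherwise
give colour $1$ to the paired edges with $\alpha_i\ne1$. The rest of $Z$ splits
into paths of $F$ of even order, which contain all dropped edges. Such a path
needs one switch, at any place, if its two ports differ in colour, and none
otherwise.

\begin{lemma}\label{lem:short}
The graph $H$ contains none of the following.
\begin{itemize}
\item[{\rm(i)}] An unmarked copy of $P_3$ with three ports.
\item[{\rm(ii)}] A $2$-circuit that meets at most one decoration.
\item[{\rm(iii)}] A $2$-circuit with an unmarked port whose marks are two
plugs, one on each edge.
\item[{\rm(iv)}] A genuine $4$-circuit of a piece whose marks are one plug, or
three plugs, or two points of one link.
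\item[{\rm(v)}] A $6$-circuit whose only mark is a plug, and which is a genuine
circuit of a piece or arises in a $3$-sum from $4$-circuits of two pieces.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we construct $H'$ satisfying (\ref{eq:red}).

(i) Replace $P_3$ by a vertex with a link whose points lie next to it, one on
each edge. The size is unchanged. The three points are either rainbow, at cost
$2$, or have colours $1,2,2$ or $1,3,3$, which requires a switch. Whichever
port has colour $1$, we can cover $P_3$ by a $5$-circuit and a path on four
vertices joining the other two ports. This needs two switches in the first case
and one in the second.

(ii) An unmarked $2$-circuit is halved at no cost. Otherwise delete the
decoration, halve the circuit, and put a new plug at the junction. The size
does not increase. If the ends of the new plug have the same colour, extend the
colouring without switches; the old decoration costs at most the $2$ paid for
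the new plug. If not, the new plug contains a switch. Let $F$ pass through a
marked edge of the $2$-circuit, and use the switch inside the old plug or to
spoil the old link.

(iii) Delete both plugs, halve the circuit, and put a link as in (i) around the
outer end $v$ of the unmarked port. The size drops by $14$, so the cost may
grow by $2$. If the junction has colour $1$, put a switch in each plug.
Otherwise one edge of the $2$-circuit gets colour $1$, at cost $2$. If the new
link is rainbow, its cost pays for the other plug. If it is not, there is a
switch next to $v$, which we slide into the other plug.

(iv) If there is one plug, delete it and halve the circuit. The size drops by
$14$ and the cost grows by at most $2$.

If there are three plugs, delete one so that, with suitable notation, $a$ plugs
lie on $z_1z_2$ and $b$ on $z_3z_4$, where $a+b=2$. Halve the circuit, and put
$b$ plugs at the first junction and $a$ at the second. The size has dropped by
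$14$, so it suffices to undo the halving at no cost. A path of $F$ of even
order with $j$ plugs and given end colours has minimum cost $j$ or $j+1$,
according to parity. If both junctions lie in $F$, let $F$ use $z_1z_2$ and
$z_3z_4$; the total cost is unchanged because $a\equiv b\pmod2$. If only the
first lies in $F$, use the path $z_1z_4z_3z_2$, and argue symmetrically for the
second. If neither does, the $4$-circuit belongs to $F$ and costs $2$ instead
of $4$.

If there are two points of a link, let one of them lie on $z_1z_2$. Delete the
link, halve the circuit, and put a plug at the first junction. As in (ii), we
may assume that this plug contains a switch. If the second junction lies in
$F$, use $z_1z_2$ and $z_3z_4$, and spoil the link on $z_1z_2$. Otherwise use
$z_1z_4z_3z_2$. Then either the link can be spoilt on this path, or both its
points on the circuit have colour $1$.

(v) Delete the plug and halve the circuit so that the plug was on a dropped
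edge. In the second alternative of (v), this gives a $2$-sum of the two pieces
with their $4$-circuits halved, so $H'$ is again $2$-edge-connected. The size
drops by $16$. If the junctions miss a colour, the plug costs $2$. Otherwise we
need two switches, and one of them can be put in the plug.
\end{proof}

\begin{lemma}\label{lem:pent}
Let $B$ be a piece other than the Petersen graph. Let $Q$ be a genuine unmarked
$5$-circuit that lies in some $2$-factor of $B$, and let $Q'$ be another
$5$-circuit of $B$ meeting $Q$. Then $Q\cap Q'$ is a path with one or two
edges.
\begin{itemize}
\item[{\rm(i)}] If it has two edges, then $Q'$ is not genuine or carries at
least two marks.
\item[{\rm(ii)}] If $Q=ua_1a_2a_3v$ and $Q'=ub_1b_2b_3v$ share only the edge
$uv$, and $Q'$ is genuine and unmarked, then outside $Q\cup Q'$ the vertices
$a_1,b_3$ have a common neighbour $x$ and the vertices $a_3,b_1$ have a common
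neighbour $x'$.
\end{itemize}
\end{lemma}

\begin{proof}
The circuit $Q$ has no chord. Its ports lie in a perfect matching, so no vertex
outside $Q$ has two neighbours on it. Hence every path of $Q'$ that leaves $Q$
and returns has at least three edges, and the first claim follows.

(i) Suppose not. The graph $Q\cup Q'$ consists of a $6$-circuit
$h_1\ldots h_6$ and a vertex $m$ adjacent to $h_1$ and $h_4$, with
$Q=mh_1h_2h_3h_4$. Neither $h_2h_5$ nor $h_3h_6$ is an edge, since the ports of
$Q$ form a matching. If both these pairs had a common neighbour, then $B$ would
contain $P_3$ and would be the Petersen graph. So we may assume that $h_2$ and
$h_5$ have none. Delete $Q\cup Q'$, join the ports at $h_2$ and $h_5$, and
attach the other three ports to a new vertex. Lemma~\ref{lem:conn} applies.

Let the ports at $m,h_3,h_6$ have the distinct colours $\alpha,\beta,\gamma$.
Colour $mh_1$ with $\gamma$ and $mh_4$ with $\beta$. Colour the edges
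$h_1h_2,h_2h_3,\ldots,h_6h_1$ with
$$\beta,\gamma,\alpha,\gamma,\beta,\alpha\qquad\text{or}\qquad
\alpha,\gamma,\alpha,\gamma,\alpha,\beta,$$
according as the joined ports have colour $\alpha$ or $\beta$. The case of
colour $\gamma$ is symmetric. Thus six vertices are saved at no cost. If there
is a mark, we first delete its decoration, saving at least $14$ at cost at most
$2$.

(ii) By symmetry it suffices to find $x$; suppose it does not exist. As in (i),
$a_1b_3$ is not an edge. Halve the circuit $ua_1a_2a_3vb_3b_2b_1$ with paired
edges $ua_1$, $a_2a_3$, $vb_3$, $b_2b_1$. This joins the ports at $a_1$ and
$b_3$ (through $uv$), at $a_2$ and $a_3$, and at $b_1$ and $b_2$, so
Lemma~\ref{lem:conn} applies. Add a link with one point at each of these three
junctions. The size is unchanged. If the link is not rainbow, a colouring
extends without switches. Otherwise the four paired edges see the colours
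$\gamma,\alpha,\gamma,\beta$ in cyclic order. Two switches then suffice, and
the link pays for them.
\end{proof}

\section{Avoiding $5$-circuits}

\begin{lemma}\label{lem:avoid}
Let $G$ be a bridgeless cubic graph, let $\mathcal P$ be a set of disjoint
$5$-circuits, and let $w\ge0$ be a weight function on $E(G)$ vanishing on these
circuits. Call a perfect matching \emph{good} if its complement contains no
triangle and no member of $\mathcal P$. For any two edges $e_1,e_2$ at a vertex
$r$ there are good matchings $M_1\ni e_1$ and $M_2\ni e_2$ with
$$w(M_1)+w(M_2)\le w(E(G)).$$
\end{lemma}

\begin{proof}
We use induction on the order. The graphs $\Theta$ and $K_4$ are trivial.

Suppose that $G$ is not basic. Take a $2$-cut $\delta(X)$ or, if there is none,
a $3$-cut with more than one vertex on each side. In both cases the cut is a
matching, and we may assume $r\notin X$. Form the two smaller graphs by
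replacing either side with an edge or a vertex. Each keeps the members of
$\mathcal P$ that lie on its side. Let $W$ be the weight of the edges inside
$X$, and give the new edges of the inner graph weight $0$.

A matching of the inner graph has two possible \emph{states} at a $2$-cut and
three at a $3$-cut. Let $a_i$ be the least weight of a good matching in state
$i$. By induction $a_i+a_j\le W$ for $i\ne j$. For a $2$-cut, moreover, the
state avoiding the new edge has $2a_i\le W$. Hence there are $d\ge0$ and a cut
edge $f$ such that $a_i\le(W+d)/2$ in the state using $f$, and $a_i\le(W-d)/2$
in the other states. In the outer graph add $d$ to the weight of $f$; for a
$2$-cut, also add up the weights of the two merged edges. Apply induction and
extend both matchings optimally. Each extension weighs at most $(W-d)/2$ more
than the outer matching, so the bound follows. No triangle crosses the cut. A
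$5$-circuit of the extended $2$-factor crossing the cut would yield a triangle
in one of the two smaller $2$-factors. So the extensions are good.

Now let $G$ be basic with at least six vertices, and let $rb$ be the third edge
at $r$. The matchings we seek avoid $rb$. A \emph{step} along a path $rbab'$
deletes $b$ and $a$, joins $rb$ and $ab'$ into an edge $rb'$, and joins the
remaining edges $f_b$ at $b$ and $f_a$ at $a$ into an edge $f$. A perfect
matching avoiding $rb'$ lifts to one avoiding $rb$ and $ab'$: use $f_a$ and
$f_b$ if it contains $f$, and use $ba$ otherwise. Assume that
$w(ba)\le w(f_b)$, and set
$$w(rb')=0,\qquad w(f)=w(f_a)+w(f_b)-w(ba)\ge0 .$$
Lifting adds exactly $w(ba)$ to the weight of a matching, while the step lowers
the total weight by at least $2w(ba)$. So the required inequality lifts. By
Lemma~\ref{lem:conn}, a step in $G$ gives a bridgeless graph.

The members of $\mathcal P$ that lose no vertex are avoided by induction. A
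circuit is also avoided if one of its ports is avoided by the matching. We may
therefore discard the members having $rb$ as a port. Three cases remain.

If $rb$ lies on $Q\in\mathcal P$, make a step in which $ba$ is the next edge of
$Q$ and $ab'$ is a port of $Q$. Otherwise neither $r$ nor $b$ lies on a member
of $\mathcal P$. Let $ba$ be the lighter of the other two edges at $b$. If $a$
lies on no member either, make any step through $ba$.

Finally, let $a$ lie on $Q\in\mathcal P$. The two vertices of $Q$ at distance
$2$ from $a$ along $Q$ are adjacent, so one of them, say $a'$, is not adjacent
to $r$. Let $ab'a'$ be a path in $Q$. Make the step along $rbab'$, and then a
second step from $rb'$ through $b'a'$ and the port of $Q$ at $a'$. This is
allowed since $w(b'a')=0$, and the lifted matchings avoid that port. Together
the two steps delete $\{b,a,b',a'\}$ and join its ports into three pairs. The
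result is bridgeless by Lemma~\ref{lem:conn}, because $G$ is triangle-free and
$a'$ is not adjacent to $r$.
\end{proof}

\section{$2$-factors with few circuits}

A random perfect matching of a cubic graph is \emph{uniform} if it contains
each edge with probability $1/3$. We use three known results.

\begin{itemize}
\item (Edmonds \cite{E}) A vector $\mathbf x\ge0$ is the vector of edge
probabilities of a random perfect matching if $\mathbf x(\delta(v))=1$ for each
vertex $v$ and $\mathbf x(\delta(U))\ge1$ for each vertex set $U$ of odd size.
\item (Kardoš, Máčajová, Zerafa \cite{KMZ}) For any set of disjoint odd
circuits in a bridgeless cubic graph, some perfect matching contains an edge of
each of them.
\item (Lempel, Even, Cederbaum \cite{LEC}) The vertices of a graph without a
cut vertex can be ordered so that all but the first have an earlier neighbour
and all but the last have a later neighbour.
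\end{itemize}

Let $Z$ be a chordless circuit of length $5$ or $7$. A \emph{visit} of $F$ to
$Z$ is a component of $F\cap Z$ that is a path. For a uniform matching and a
set $I\subseteq V(Z)$ with $0<|I|<|Z|/2$, let $q(Z,I)$ be the probability that
$Z\subseteq F$ or that some visit has both ends in $I$. If $|I|=1$, this is
just $\Pr(Z\subseteq F)$, which we denote by $p(Z)$.

\begin{lemma}\label{lem:order}
Let $B$ be a basic graph with a uniform matching. Let $\mathcal Z$ be a set of
disjoint chordless circuits of length $5$ or $7$ such that $B-V(Z)$ is
connected for each $Z\in\mathcal Z$. If $2|I|-6q(Z,I)\ge t$ for all
$Z\in\mathcal Z$ and all $I$, then
$$6\,\mathbb E\,c(F)\le|V(B)|+4-t|\mathcal Z| .$$
\end{lemma}

\begin{proof}
Call the members of $\mathcal Z$ and the remaining single vertices
\emph{blocks}; a single vertex is always visited once. Contracting the blocks
gives a graph without a cut vertex, so we can order them as in \cite{LEC}. A
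visit is \emph{through} if it joins a port to an earlier block with a port to a
later block. A circuit of $F$ that is not a block has a visit which is not
through in its first block, and another in its last. Let $\tau$ be the expected
number of through visits to a block. A block with $k$ ports has $k/3$ visits on
average. Hence $6\,\mathbb E\,c(F)$ is at most the sum of $3-3\tau$ over the
single vertices and of $|Z|-3\tau+6p(Z)$ over $\mathcal Z$.

Consider a block that is neither first nor last. A single vertex has $\tau=2/3$
and contributes $1$. For a circuit $Z$, let $I$ be the smaller of its two sets
of vertices with ports to earlier and to later blocks. As $|I|\le3$, at most
one visit has both ends in $I$. Thus $\tau=2|I|/3-2(q(Z,I)-p(Z))$, and $Z$
contributes at most $|Z|-t$. The first and the last block each exceed these
bounds by at most $2$, because $6p(Z)\le2-t$.
\end{proof}

\begin{lemma}\label{lem:local}
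If $p(Z)\le1/6$, then $2|I|-6q(Z,I)\ge1$ for every $I$.
\end{lemma}

\begin{proof}
Write $Z=12\ldots|Z|$ and $q=q(Z,I)$, and call the event defining $q$
\emph{bad}. We need $q\le1/2$ if $|I|=2$, and $q\le5/6$ if $|I|=3$. The edges
of $Z$ just beyond the ends of a visit lie in $M$, and so do the ports at its
interior vertices. Up to symmetry there are the following cases.

If $I=\{1,3\}$, the bad event forces the port at $2$ into $M$. If $|Z|=5$ and
$I=\{1,2\}$, it forces the port at $4$. If $|Z|=7$ and $I=\{1,4\}$, it forces
the port at $6$. In these cases $q\le1/3$. From now on $|Z|=7$.

Let $I=\{1,2\}$ or $\{1,2,3\}$. Let $s$ be the probability that the ports at
all vertices outside $I$ lie in $M$, and $s'$ the probability that some visit
is contained in $I$. These two events are disjoint, and $q\le s+s'$. The number
of edges of $M$ on the path $Z-I$ is always at most $2$. It is $0$ in the first
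event and at most $1$ in the second. For $I=\{1,2\}$ its mean is $4/3$, so
$2s+s'\le2/3$. Also $s'\le1/3$, since the second event requires $71\in M$.
Hence $q\le1/2$. For $I=\{1,2,3\}$ the mean is $1$, so $2s+s'\le1$. Also
$s'\le2/3$, since the second event requires $71\in M$ or $34\in M$. Hence
$q\le5/6$.

If $I=\{1,2,4\}$, a visit with both ends in $I$ requires $71\in M$ or
$12\in M$, so $q\le2/3+p(Z)$. If $I=\{1,2,5\}$ or $\{1,3,5\}$, the bad event
cannot occur when $67\in M$, so $q\le2/3$.
\end{proof}

\begin{proposition}\label{prop:A}
Every assembled $2$-factor $F_0$ of $H$ satisfies
$$6\kappa(H)\le n+4-\Gamma(F_0)+8p+6\ell .$$
\end{proposition}

\begin{proof}
Consider a piece $B$. Let $\mathcal Z$ consist of the $5$-circuits and
$7$-circuits of its $2$-factor, where a $7$-circuit with a chord is replaced by
a $5$-circuit on a subset of its vertices. For $Z\in\mathcal Z$, each component
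of $B-V(Z)$ has at least three ports. If there were two components, then $Z$
would be a $7$-circuit and one component would be a single vertex with three
neighbours on $Z$. This is impossible because $Z$ lies in a $2$-factor.

By \cite{KMZ}, some perfect matching $N$ of $B$ contains an edge of every
$Z\in\mathcal Z$. Give the edges of $N$ the value $1/5$ and the other edges the
value $2/5$. This vector satisfies Edmonds' conditions, since an odd cut of $B$
surrounds a vertex or has at least five edges. Take $N$ with probability $1/6$,
and otherwise take a random matching with these edge probabilities. The result
is uniform. Each $Z$ is odd, so it has a port in $N$, and therefore
$p(Z)\le\frac56\cdot\frac15=\frac16$. Lemmas~\ref{lem:order}
and~\ref{lem:local} give $6\,\mathbb E\,c\le|V(B)|+4-|\mathcal Z|$.

Reassemble $H$, choosing the matching of each piece conditionally on agreement
at its root. This gives a uniform matching of $H$. A $3$-sum loses two vertices
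and one circuit. A $2$-sum loses no vertex, and loses one circuit with
probability $2/3$. Hence $6\,\mathbb E\,c(F)\le n+4-\Gamma(F_0)$. Now take
expectations in (\ref{eq:cost}).
\end{proof}

\section{Lower bound on oddness ratio}\label{sec:lower}

\begin{proposition}\label{prop:B}
The graph $H$ has an assembled $2$-factor $F$ with
$$9\kappa(H)\le n+4+2\Gamma(F)+14p+12\ell .$$
\end{proposition}

\begin{proof}
\emph{Values and surpluses.} Let $F$ be assembled. For a circuit $C$ of $F$,
let $\gamma(C)$ be the number of $5$-circuits and $7$-circuits of pieces from
which $C$ is composed, and let $\pi(C)$ be its number of plugs. The
\emph{value} of $C$ is
$$v(C)=|C|+2\gamma(C)+\pi(C)+\tfrac32\cdot(\text{number of link points on }C).$$
A link is \emph{active} if exactly two of its points lie on $F$; only active
links can be rainbow. Regard the active links as the edges of an auxiliary
graph on the circuits of $F$. A circuit is \emph{solitary} if no active link
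joins it to another circuit. If a solitary circuit $C$ carries $j$ active links
and $i$ further link points, put
$$\sigma(C)=|C|+2\gamma(C)+\pi(C)+3j+4i .$$
Its \emph{surplus} $u(C)$ is $\sigma(C)$ if this number is even, and
$\sigma(C)-9$ otherwise. The surplus of any other circuit is the largest even
integer not exceeding $v(C)-9/2$. Then:
\begin{itemize}
\item[(U1)] $u(C)$ is even and $u(C)\ge v(C)-9$. In particular, $u(C)\ge0$ if
$v(C)>7$.
\item[(U2)] If $u(C)<0$, then either $C$ is solitary with
$\sigma(C)\in\{3,5,7\}$, or $C$ is not solitary and $v(C)<9/2$.
\end{itemize}
We claim that
\begin{equation}\label{eq:slack}
n+2\Gamma(F)+14p+12\ell-9\kappa(H)\ \ge\ 4p_F-4p_M+\sum_C u(C).
\end{equation}
Choose a spanning forest of the auxiliary graph. Put a switch in every plug on
$F$ and next to a point of every active link outside the forest, and add one
switch to each circuit whose parity requires it. By exchanging the colours $2$
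and $3$ on whole circuits we can make the links of the forest non-rainbow. Then
we spoil the other active links.

Evaluate the left side of (\ref{eq:slack}) with the cost of this colouring in
place of $\kappa(H)$. A plug on $M$ contributes $-4$. A plug on $F$ contributes
$4+1$, and we assign the $1$ to its circuit. An inactive link contributes $12$,
enough for $4$ per point on $F$. An active link contributes $3/2$ per point on
$F$, and a further $9$ if it belongs to the forest. These further amounts give
at least $9/2$ to each circuit that is not solitary. Finally, a solitary
circuit needs the extra switch exactly when $\sigma(C)$ is odd. This proves
(\ref{eq:slack}). It remains to choose $F$ so that the right side is at least
$-4$.

\medskip
\emph{Bookkeeping.} We follow the decomposition of $H$. An \emph{item} is a
vertex or an edge present at some stage. The \emph{state} of an edge says
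whether it lies in $M$, and the state of a vertex says which of its edges does.
For each item and each state we shall fix $2$-factors of the hidden pieces. The
\emph{balance} of the item is the contribution of its hidden plugs and wholly
hidden circuits to the right side of (\ref{eq:slack}). Its \emph{credit} is the
amount that the hidden part adds to the value of a circuit passing through it.
All our estimates hold however $F$ is completed.

Put $h(5)=7$, $h(7)=9$, and $h(k)=k$ for other $k$. A circuit of length $k$ in
a piece has value $h(k)$ plus the credits of its items. The circuit containing
the root is the \emph{root circuit}. When a piece is contracted to a vertex,
the value of its root circuit minus $2$ becomes the credit of that vertex. When
a piece is absorbed into an edge, the value of its root circuit is added to the
credit of that edge.

We allow \emph{transfers} of even integers, of either sign, among balances and
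circuits. An amount given to a circuit is added both to its value and to its
surplus. Transfers preserve (U1) and the right side of (\ref{eq:slack}). We use
(U2) only for circuits not involved in any transfer. We maintain the following
properties.
\begin{itemize}
\item[(a)] Each item owns an even weight $d\ge0$, placed on the item if it is
an edge and on one incident edge if it is a vertex. Its balance is at least $d$
if that edge lies in $F$, and at least $-d$ otherwise. An item hiding no piece
owns $4$ for each of its plugs.
\item[(b)] An edge hiding no piece has credit $1$ for each plug and $3/2$ for
each link point. An edge hiding a piece has credit greater than $3$.
\item[(c)] A contracted vertex has credit greater than $3$, with one exception.
Its root circuit may be a $4$-circuit, involved in no transfer, whose three
other vertices form a genuine path with at most one plug and no other mark. The
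credit is then $2$ plus the number of plugs.
\end{itemize}
Weights and credits add up when edges are merged. To obtain (a) for a new
vertex, it suffices to have even lower bounds on its three balances, any two of
which have a nonnegative sum. For a piece with a root edge it suffices to have
even lower bounds $b_F$ and $b_M$ with $b_F\ge0$ and $b_F+b_M\ge0$.

Let $B$ be the next piece. Its \emph{inner} items are all items except the root
edge, or except the root vertex and its edges. An inner item is \emph{loaded}
if it hides a mark or a piece; it then has credit at least $1$. Let $w$ be the
sum of the weights owned by the inner items. For a perfect matching $M$ of $B$,
their total balance is at least
$$T(M)=w(F)-w(M).$$
Lemma~\ref{lem:avoid} says that $T(M_1)+T(M_2)\ge0$. Apply it at the root
vertex or at an end of the root edge, and take in each state a good matching
maximising $T$. Then $T$ satisfies the inequalities just required for (a). We
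call this the \emph{standard choice} for $\mathcal P$.

\medskip
\emph{Case 1: $B$ is neither $\Theta$ nor the Petersen graph.} Call a
$5$-circuit \emph{clean} if it is genuine, unmarked, and contained in a
$2$-factor of $B$. Suppose that two clean circuits $Q$ and $Q'$ meet. By
Lemma~\ref{lem:pent} they are as in part (ii) of that lemma. For the moment
give the root a nominal credit of $2$. Part (i), applied to $Q$ and the circuit
$a_1uvb_3x$, shows that $x$, $xa_1$, $xb_3$ have total credit at least $2$. The
same holds for $x'$, $x'a_3$, $x'b_1$. Here we count just $2$ for a contracted
vertex and $3$ for an edge hiding a piece, independently of states. After
exchanging $Q$ and $Q'$ if necessary, the set
$$S_Q=\{x,\ x',\ xb_3,\ x'b_1\}$$
therefore has total credit at least $2$. We then call $Q$ \emph{sheltered}, and
fix one such set $S_Q$.

If a sheltered circuit $Q$ lies in $F$, then $M$ contains $ub_1$, $vb_3$,
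$a_1x$, $a_3x'$, and another circuit $C$ of $F$ contains the path
$x'b_1b_2b_3x$. We claim that $|C|\ge7$. If $xx'$ were an edge, $B$ would be
the Petersen graph. If $|C|=6$, the eleven vertices of $Q\cup C$ would have
three ports, all leading to one vertex. But the ports at $a_2$ and $b_2$ both
lie in $M$, a contradiction.

The clean circuits that are not sheltered are disjoint, and $w$ vanishes on
them. Make the standard choice for this set. Each sheltered circuit $Q$ in $F$
has surplus $-2$; transfer $2$ to it from the corresponding circuit $C$. The
sets $S_Q$ of these circuits are disjoint, because all their vertices,
including the ends of their edges, are matched to $Q$ by $M$. So each transfer
is covered by credits on $C$, except at most one that relies on the nominal
credit of the root. Thus $C$ retains value at least $8$, or at least $6$ if it
is the root circuit.

We check that every other circuit $C$ of $F$ in $B$ that avoids the root has
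nonnegative surplus. By (U1) we may assume that its value is at most $7$. Then
$|C|\le6$, and $|C|\ne5$ since $C$ would be clean. If $|C|=6$, then $C$ is
genuine and has at most one plug and no other mark. If $|C|=4$ and $C$ is not
genuine, then by (b) and (c) it contains just one contracted vertex, which is
exceptional. It then expands to a $6$-circuit of $H$ with at most one plug and
no other mark. In both situations Lemma~\ref{lem:short}(v) excludes the plug,
so the surplus is $6$. If $C$ is a genuine $4$-circuit of negative surplus,
then (U2) shows that its marks are as in Lemma~\ref{lem:short}(iv), which is
impossible.

The new balance is therefore at least $T(M)$, and (a) holds. The root circuit
has value at least $4$, which gives (b). Its value is at most $5$ only in the
exceptional situation of (c), so (c) holds as well.

\medskip
\emph{Case 2: $B$ is the Petersen graph.} There are six perfect matchings, each
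edge lies in two of them, and any two share exactly one edge. Every $2$-factor
consists of two $5$-circuits. One that avoids the root has surplus $-2$ if it
contains no loaded item, and nonnegative surplus otherwise. If there is a root
circuit, let it cover this deficit by a transfer. Its value is then at least
$5$. It is greater than $5$ if $F$ contains a loaded item, and at least $7$ if
$B$ has a contracted vertex.

Suppose that $B$ has a contracted vertex. Make the standard choice for the
empty set. For a root vertex, (a) and (c) follow at once. For a root edge $g$,
the balance is at least $T(M)-2$ when $g\in M$. When $g\in F$, we transfer $2$
from the root circuit to the balance, leaving value at least $5$. So (a) and
(b) hold.

Suppose that $B$ has no contracted vertex. Then $w$ is supported on inner
edges, and Lemma~\ref{lem:short}(i) provides a loaded inner edge $f$. For a
root vertex, consider the two matchings in a given state. Their values of $T$
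have nonnegative sum, and $f$ lies in at least one of the two $2$-factors. For
one of them, the value of the root circuit plus $T$ thus exceeds $5$. Transfer
$T$ to this circuit. The balance is then at least $0$, and the credit exceeds
$3$.

For a root edge $g$, the two matchings containing $g$ give balances whose sum
is at least $-6$, since at most three of their four circuits are unloaded.
Balances are even, so we may take $b_M=-2$. Every other edge lies in at most
two of the four matchings avoiding $g$. So their values of $T$ have nonnegative
sum, and for one of them the value of the root circuit plus $T$ exceeds $5$.
Transferring $T-2$ to this circuit gives $b_F=2$ and value greater than $3$.

\medskip
\emph{Case 3: $B=\Theta$.} Here $B$ has a root edge $g$ and no contracted
vertex. Let the inner edges have credits $c_1,c_2$ and weights $w_1,w_2$. If
$g\in F$, we choose one inner edge for $F$ and transfer $T$ to the root
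circuit. Then the balance is at least $0$, and the value is
$$V=2+\max\{c_1+w_1-w_2,\ c_2+w_2-w_1\}\ \ge\ 2+(c_1+c_2)/2 .$$
If $g\in M$, then by (U1) the balance is even and at least $R-7$, where
$R=c_1+w_1+c_2+w_2$.

Suppose that the first inner edge hides a piece. Then $c_1>3$ and $V>3$. If
$R>5$, we may take $b_F=b_M=0$. Otherwise $c_2+w_2<2$, so $w_2=0$ and $V>5$.
Then we take $b_M=-2$, and transfer $2$ from the root circuit to get $b_F=2$.

Suppose that neither inner edge hides a piece. They form a $2$-circuit of $H$,
which meets at least two decorations by Lemma~\ref{lem:short}(ii). If one of
these is a plug, then $R>5$. If none is, then $v\ge5$, and $\sigma\ge8$ in the
solitary case, so (U2) shows that the surplus is nonnegative. In both cases
$b_M=0$. Moreover $V>3$, unless the marks are two plugs, one on each edge. In
that case $V=3$, but both ports are marked by Lemma~\ref{lem:short}(iii), so
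the merged edge still has credit greater than $3$.

\medskip
After the last round there remains a circle satisfying (a) and (b). Put it into
$F$. Its balance is nonnegative. The resulting circuit has value greater than
$3$, so its surplus is at least $-4$ by (U1). Hence the right side of
(\ref{eq:slack}) is at least $-4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:marked} and~\ref{thm:main}]
Take $F$ from Proposition~\ref{prop:B}, and add to its inequality twice the
inequality of Proposition~\ref{prop:A} with $F_0=F$. We obtain
$$21\kappa(H)\le3n+12+30p+24\ell=3(\|H\|+4),$$
so $H$ is not a counterexample.
\end{proof}

\section{Connectivity 6}

In a cyclically $6$-connected snark we can give the fixed matching $N$ a larger
probability, so that each $7$-circuit saves $4/3$ instead of $1$.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $G$ have order $n$. It is basic and has girth at least $6$, and each of its
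$5$-cuts surrounds a path on three vertices. Edmonds' inequality for such a cut
follows from the other conditions. So for any perfect matching $N$, the vector
$\mathbf x_N$ with value $1/7$ on $N$ and $3/7$ elsewhere satisfies Edmonds'
conditions.

Take any perfect matching $M_0$, and let $\mathcal Z$ be the set of
$7$-circuits of its complement. They are chordless and, as in
Proposition~\ref{prop:A}, do not separate $G$. Since
$\mathbf x_{M_0}(\delta(Z))=1$ for $Z\in\mathcal Z$, some perfect matching $N$
contains exactly one port of every $Z\in\mathcal Z$. Take $N$ with probability
$2/9$, and otherwise take a random matching with edge probabilities
$\mathbf x_N$. The result $M$ is uniform. For each $e\in N$, the probability
that $e\in M$ and $M\ne N$ is at most $1/9$. Hence $p(Z)\le1/9$.

We claim that $q\le4/9$ for $|I|=2$ and $q\le7/9$ for $|I|=3$. The proof of
Lemma~\ref{lem:local} already gives this unless $I=\{1,2\}$ or $\{1,2,3\}$. In
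these two cases we use its notation, and note that $s\le1/3$. Let $z$ be the
vertex of $Z$ whose port lies in $N$. If $z\notin I$, then $s\le1/9$, and the
earlier bounds on $s'$ suffice. If $I=\{1,2\}$ and, say, $z=1$, then $23\in N$.
A visit contained in $I$ requires $23\in M$ and $M\ne N$, so $s'\le1/9$. If
$I=\{1,2,3\}$ and $z\in\{1,3\}$, the bad event fails for $M=N$, so $q\le7/9$.
If $I=\{1,2,3\}$ and $z=2$, then $71,34\in N$, so $s'\le2/9+2\cdot1/9$ and
again $q\le7/9$.

Lemma~\ref{lem:order} with $t=4/3$ now yields
$18\,\omega(G)\le3n+12-4|\mathcal Z|$. The odd circuits complementary to $M_0$
that are not in $\mathcal Z$ have length at least $9$, so
$18\,\omega(G)\le2n+4|\mathcal Z|$. Adding the two inequalities gives
$36\,\omega(G)\le5n+12$.
\end{proof}

\end{document}
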